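\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper, left=2.75cm, right=2.75cm, top=2.75cm, bottom=3.75cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}_2}
\newcommand{\tH}{\tilde{H}}
\newcommand{\term}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\eg}{eg}
\DeclareMathOperator{\cost}{cost}

\title{Nerves, minors, and Leray numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\FF$ be a family of induced subgraphs of a graph $G$ in which all non-empty intersections are connected. Holmsen, Kim, and Lee conjectured that homology of the nerve of $\FF$ in dimension $d$ forces a $K_{d+2}$ minor in $G$, and they proved this for $d\leq 3$. We prove a polynomial version of the conjecture in all dimensions: homology in dimension $d$ forces a complete minor of order $d^{\Omega(1)}$. For graphs of Euler genus $g$ we show that the homology of the nerve vanishes above dimension $O(\sqrt{g})$. This is the order of magnitude predicted by the conjecture, and it is best possible.
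\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{Connected covers and complete minors}
The \term{nerve} $N(\FF)$ of a finite family of sets $\FF=(G_i)_{i\in I}$ is the simplicial complex formed by those $\sigma\subset I$ for which $G_\sigma=\bigcap_{i\in\sigma}G_i$ is non-empty. When the intersections $G_\sigma$ are acyclic, the nerve theorem bounds the dimensions in which $N(\FF)$ can have homology by the dimension of the ambient space. Holmsen, Kim, and Lee \cite{HKL} asked what can be said when the ambient space is a graph and the intersections are merely connected. (Our graphs are finite and simple.)

\begin{definition}[\cite{HKL}]
A finite family $\FF$ of induced subgraphs of $G$ is a \term{connected cover} if each non-empty intersection of one or more of its members is connected. The \term{homological dimension} $\gamma(G)$ is the largest $d\geq -1$ for which $G$ has a connected cover $\FF$ with $\tH_d(N(\FF))\neq 0$.
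\end{definition}

Write $H\prec G$ if $H$ is a minor of $G$, and let $h(G)$ be the \term{Hadwiger number} of $G$, the largest $t$ with $K_t\prec G$. The complements of the vertices of $K_{d+2}$ form a connected cover whose nerve is a $d$-sphere, and it follows that $\gamma(G)\geq h(G)-2$. The central problem of \cite{HKL} is whether complete minors are the only source of homology.

\begin{conj}[Holmsen--Kim--Lee]\label{conj}
If $d\geq 1$ and $\gamma(G)\geq d$, then $K_{d+2}\prec G$.
\end{conj}

The main theorem of \cite{HKL} confirms this for $d\leq 3$, with coefficients in $\ZZ$. As far as we know, it has remained open whether any lower bound on $\gamma(G)$, however large, forces a $K_6$ minor.

\subsection{Bounds on the homological dimension}
Our main result is that large homological dimension forces every complete minor, with a polynomial dependence.

\begin{thm}\label{main}
There is an absolute constant $c$ such that for every graph $G$ and every positive integer $t$,
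\[\gamma(G)\geq c\,t^{2302}\ \Longrightarrow\ K_t\prec G.\]
\end{thm}

Thus $\gamma$ and $h$ are polynomially equivalent, and a class of graphs has bounded homological dimension if and only if it excludes a minor. The proof uses the structure theorem of Robertson and Seymour \cite{RS}. The exponent comes from the quantitative form of that theorem due to Gorsky, Seweryn, and Wiederrecht \cite{GSW}. Our own estimate (Theorem \ref{almost}) is quadratic in the parameters of the structure.

For graphs on surfaces we can say much more. Let $\eg(G)$ denote the \term{Euler genus} of $G$, the least value of $2-\chi(\Sigma)$ over all closed connected surfaces $\Sigma$ in which $G$ embeds. The largest complete graph of Euler genus at most $g$ has $(1+o(1))\sqrt{6g}$ vertices (see \cite{MT}), so Conjecture \ref{conj} predicts that the maximum of $\gamma$ over graphs of Euler genus $g$ has order $\sqrt g$. We confirm this prediction.

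\begin{thm}\label{surfaces}
For any graph $G$ of Euler genus $g$ the following hold.
\begin{enumerate}
\item $\gamma(G)\leq c\sqrt{g+1}$, where $c$ is an absolute constant.
\item $\gamma(G)\leq c_\alpha\, h(G)\,(g+1)^{\alpha}$ for every $\alpha\in(0,1]$, where $c_\alpha$ depends only on $\alpha$.
\end{enumerate}
\end{thm}

Both proofs are based on a way of measuring sets of vertices, which we call the \emph{cost}. It depends on the cover, it is subadditive, and it never exceeds the cardinality. Two facts make it useful. First, a homology class of high dimension selects a component of $G-X$, in a consistent manner, for every set $X$ of small cost (Lemma \ref{haven}). Second, suitably chosen paths have small cost however long they are (Lemma \ref{paths}). Cutting a surface along such paths leaves no room for a class of high dimension.

\begin{remark}[The exact conjecture]
We do not prove Conjecture \ref{conj} itself. It remains open for every $d\geq 4$.
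\end{remark}

\begin{remark}[Coefficients]
The homology of nerves is taken over an arbitrary fixed field, and our constants do not depend on it. We need the bound $\gamma(G)\leq 2$ for planar graphs, which was proved in \cite{HKL} by a parity argument over $\ZZ$. In Section \ref{sec:planar} we give a short proof which works over every field.
\end{remark}

\subsection{Helly-type problems}
A complex is \term{$D$-Leray} if its induced subcomplexes have no reduced homology in dimensions $D$ and higher. A subfamily of a connected cover is a connected cover, so Theorems \ref{main} and \ref{surfaces} are statements about the Leray property of nerves. The topological colorful Helly theorem of Kalai and Meshulam \cite{KMcol} asserts that if a family with a $D$-Leray nerve is split into $D+1$ non-empty color classes and every colorful $(D+1)$-tuple is intersecting, then some color class is intersecting. We therefore obtain the following.

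\begin{cor}\label{colorful}
The colorful Helly theorem holds with $t^{O(1)}$ colors for connected covers in $K_t$ minor-free graphs, and with $O(\sqrt{g+1})$ colors for connected covers in graphs of Euler genus $g$.
\end{cor}

Several Helly-type consequences of Conjecture \ref{conj} have been established by other means. Pat\'akov\'a \cite{Pat} proved the $(p,q)$ theorem on surfaces conjectured in \cite{HKL}, and Goaoc, Holmsen, and Pat\'akov\'a \cite{GHP} treated spaces with a forbidden homological minor. Colorful Helly theorems with some finite number of colors follow from bounds on Radon numbers \cite{HL,Pat}. These arguments rest on non-embeddability and Ramsey theory, and they do not bound the homology of the nerve. Such bounds are given by the multinerve theorem of Colin de Verdi\`ere, Ginot, and Goaoc \cite{CGG}, but under acyclicity assumptions which connected covers need not satisfy. See \cite{PP} for a recent survey of both methods.

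\medskip

In Section \ref{tools} we develop the notion of cost and reduce Theorem \ref{main} to a statement about almost embeddable graphs. Section \ref{sec:surf} deals with surfaces and contains the proof of Theorem \ref{surfaces}. Vortices are handled in Section \ref{sec:vortex}, which completes the proof of Theorem \ref{main}. We close with some remarks in Section \ref{final}.

\section{Leray numbers of connected covers}\label{tools}

\subsection{Leray numbers}
A complex on a finite ground set $I$ is a family of subsets of $I$ closed under taking subsets. Elements of $I$ need not be vertices. We use augmented chain complexes, so $\{\emptyset\}$ has homology in dimension $-1$, while the void complex has no homology at all. We write $K[J]$ for the subcomplex induced on $J\subset I$, and $K-x$ for $K[I\setminus\{x\}]$. For every $x\in I$ there is an exact sequence
\begin{equation}\label{link}
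\tH_d(\lk_K x)\to \tH_d(K-x)\to \tH_d(K)\to \tH_{d-1}(\lk_K x).
\end{equation}

Let $\rho(K)$ be the least integer $r\geq 0$ such that $\tH_d(K[J])=0$ for all $J\subset I$ and all $d\geq r-1$. So $K$ is $D$-Leray precisely when $\rho(K)\leq D+1$, and $\gamma(G)+2$ is the maximum of $\rho(N(\FF))$ over the connected covers in $G$.

For a map $f\colon I'\to I$, the \term{pullback} of $K$ is the complex $\{\sigma\subset I' : f(\sigma)\in K\}$. Passing to a pullback does not increase $\rho$. Indeed, if $x\neq y$ and $f(x)=f(y)$, then the link of $x$ is void or a cone with apex $y$, and by \eqref{link} we may delete $x$ without changing the homology.

We need two results of Kalai and Meshulam. The first is \cite[Theorem 1.2]{KM}, and the second is read off from the first page of the spectral sequence in \cite[Proposition 2.1]{KM}.

\begin{thm}[Kalai--Meshulam]\label{KM}
Let $K$ and $L$ be complexes on the same ground set.
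\begin{enumerate}
\item $\rho(K\cup L)\leq\rho(K)+\rho(L)$.
\item If $L\subset K$ is not void and $H_d(K,L)\neq0$, then there are $\sigma\in K\setminus L$ and integers $p,q$ with $p+q=d-2$ such that $\tH_p(\lk_K\sigma)\neq0$ and $\tH_q(L[\sigma])\neq0$.
\end{enumerate}
\end{thm}

We also use Theorems 2.1, 2.5, and 4.1 of \cite{HKL}, whose proofs do not depend on the coefficients. In a clique-sum we glue two graphs along a non-empty clique and delete no edges.

\begin{thm}[Holmsen--Kim--Lee]\label{HKL}
The following hold.
\begin{enumerate}
\item If $H\prec G$, then $\gamma(H)\leq\gamma(G)$.
\item If $G$ is a clique-sum of $A$ and $B$, then $\gamma(G)=\max\{\gamma(A),\gamma(B)\}$.
\item A connected cover in $G$ with empty intersection has a subfamily of at most $h(G)$ members with empty intersection.
\end{enumerate}
\end{thm}

The nerve of a cover in a disconnected graph is a disjoint union of nerves of covers in its components. So to prove $\gamma(G)\leq D$ with $D\geq 0$ it suffices to consider the components of $G$.

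\subsection{Convex sets}\label{sec:convex}
Let $G$ be a connected graph with vertex set $V$, and let $\FF=(G_i)_{i\in I}$ be a connected cover with nerve $N$. We identify induced subgraphs with their vertex sets, and we allow empty and repeated members. The sets $G_\sigma$ with $\sigma\subset I$, including $G_\emptyset=V$, are called \term{convex}. Adding all convex sets to $\FF$ gives a connected cover whose nerve contains $N$ as an induced subcomplex. Therefore, except in Section \ref{sec:planar}, \emph{we assume that every convex set is a member of $\FF$}.

For an arbitrary set $X\subset V$ put
\[N_X=\{\sigma\subset I : G_\sigma\cap X\neq\emptyset\}\quad\text{and}\quad\rho(X)=\rho(N_X).\]
Since $N_{X\cup Y}=N_X\cup N_Y$ and $N_{\{v\}}$ is a simplex, Theorem \ref{KM} gives
\[\rho(X\cup Y)\leq\rho(X)+\rho(Y)\quad\text{and}\quad\rho(X)\leq|X|.\]
If $E$ is a non-empty convex set, then $N_E$ is the nerve of a connected cover in $G[E]$, and so $\rho(E)\leq\gamma(G[E])+2$.

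\begin{lem}\label{avoid}
Let $F$ be convex, let $X\subset F$, and let $s\geq0$. If $\rho(E)\leq s$ for every convex set $E\subset F\setminus X$, then $\rho(F)\leq\rho(X)+s$.
\end{lem}

\begin{proof}
We may assume $X\neq\emptyset$. Suppose $\tH_d(N_F[J])\neq0$. If $\tH_d(N_X[J])\neq0$, then $d+2\leq\rho(X)$. Otherwise $H_d(N_F[J],N_X[J])\neq0$, and Theorem \ref{KM} provides $\sigma$, $p$, and $q$. The convex set $E=F\cap G_\sigma$ is disjoint from $X$, and the link of $\sigma$ in $N_F[J]$ is $N_E[J\setminus\sigma]$. Hence $d+2=(p+2)+(q+2)\leq\rho(E)+\rho(X)$.
\end{proof}

The next lemma combines the Helly theorem with the minimal subfamily argument of \cite[Proposition 2.2]{HKL}.

\begin{lem}\label{descent}
Let $\mu$ be a measure on $V$ and let $E$ be a convex set with $\rho(E)\geq2$. Then there is a convex set $E'\subset E$ such that
\[\rho(E')\geq\rho(E)-1\quad\text{and}\quad\mu(E')\leq\bigl(1-1/h(G)\bigr)\mu(E).\]
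\end{lem}

\begin{proof}
Let $d=\rho(E)-2$ and take a minimal $J$ with $\tH_d(N_E[J])\neq0$. The link of any $x\in J$ is $N_{E\cap G_x}[J\setminus\{x\}]$, and by \eqref{link} it has homology in dimension $d-1$. Thus $\rho(E\cap G_x)\geq\rho(E)-1$. As $N_E[J]$ is not a simplex, the sets $E\cap G_x$ with $x\in J$ have empty intersection. By Theorem \ref{HKL} the same is true for at most $h(G)$ of them, and one of these misses at least a $1/h(G)$ fraction of the measure of $E$.
\end{proof}

\subsection{The cost of a set}
The number $\rho(X)$ can be large for reasons which are invisible in $N$. For instance, convex sets in the plane cut out every subset of a finite set in convex position, although their nerve is 2-Leray. The following quantity discounts such effects.

\begin{definition}
The \term{cost} of a set $X\subset V$ is
\[\cost(X)=\min\{\rho(M) : M\text{ is a complex with } N_X\subset M\subset N\}.\]
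\end{definition}

The cost is monotone under inclusion, it is subadditive by Theorem \ref{KM}, and it satisfies $\cost(X)\leq\rho(X)\leq|X|$.

\begin{lem}\label{paths}
Let $Z\subset V$ be non-empty, let $s\geq 0$, and suppose $\rho(E)\leq s$ for every convex set $E$ disjoint from $Z$. Then from every vertex $v$ there is a path which meets $Z$ precisely in its last vertex, and whose vertex set has cost at most $s+1$.
\end{lem}

\begin{proof}
We construct a walk $v=v_0,v_1,\dots$ together with convex sets $V=E_{-1}\supset E_0\supset E_1\supset\cdots$, all of which meet $Z$. Given $v_j\in E_{j-1}$, let $E_j$ be a minimal convex subset of $E_{j-1}$ which contains $v_j$ and meets $Z$. If $v_j\in Z$ we stop. Otherwise let $v_{j+1}$ be the second vertex of a shortest path from $v_j$ to $Z$ in the connected graph $G[E_j]$. In each step either the convex set shrinks, or it stays the same and the distance to $Z$ within it drops. So the walk ends. Its vertex set $X$ contains a path of the required kind, and it remains to bound $\cost(X)$.

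If $G_i$ meets $X$, let $j$ be the first index with $v_j\in G_i$ and put $G_i'=G_i\cap E_j$. Otherwise put $G_i'=\emptyset$. The walk stays in $E_j$ from time $j$ onwards, so $G_i'\cap X=G_i\cap X$. Hence the nerve $M$ of $(G'_i)_{i\in I}$ satisfies $N_X\subset M\subset N$. By the minimality of the sets $E_j$, each non-empty $G_i'$ is either one of the $E_j$ or a convex set disjoint from $Z$.

Suppose $\tH_d(M[J])\neq0$ with $d\geq0$, and choose $J$ minimal. Then $G_i'\neq\emptyset$ for all $i\in J$. The sets $E_j$ have a common vertex and $M[J]$ is not a simplex, so some $G'_x$ with $x\in J$ is disjoint from $Z$. By \eqref{link} the link of $x$ in $M[J]$ has homology in dimension $d-1$. This link is a pullback of $N_{G'_x}$, since every $G_i'$ with $i\in J$ is a member of $\FF$. Therefore $d+1\leq\rho(G_x')\leq s$, which shows that $\rho(M)\leq s+1$.
\end{proof}

\subsection{Havens}
The following observation holds for every connected cover in $G$. Let $N_X\subset M\subset N$. If $\sigma\in N\setminus M$, then $G_\sigma$ is non-empty, connected, and disjoint from $X$, so it lies in a single component of $G-X$. If moreover $\tau\subset\sigma$ and $\tau\notin M$, then $G_\tau\supset G_\sigma$ lies in the same component. Consequently the relative chain complex splits as
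\begin{equation}\label{split}
C_*(N,M)=\textstyle{\bigoplus_Q}\, C^Q_*,
\end{equation}
where $Q$ runs over the components of $G-X$, and $C_*^Q$ is spanned by the simplices $\sigma\in N\setminus M$ with $G_\sigma\subset Q$.

From this we obtain a haven in the sense of Seymour and Thomas \cite{ST}, with cost in place of cardinality.

\begin{lem}\label{haven}
Let $k$ be a positive integer and suppose $\rho(V)\geq2k+2$. Then to every $X\subset V$ of cost at most $k$ one can assign a component $\beta(X)$ of $G-X$ such that $\beta(Y)\subset\beta(X)$ whenever $X\subset Y$.
\end{lem}

\begin{proof}
Choose $J\subset I$ and $d\geq2k$ with $H=\tH_d(N[J])\neq0$. For the rest of the proof all complexes are restricted to $J$. For every $X$ of cost at most $k$ fix a complex $M_X$ with $N_X\subset M_X\subset N$ and $\rho(M_X)\leq k$.

For two such sets $X$ and $Y$ we have $\rho(M_X\cup M_Y)\leq2k$. So neither $M_X$ nor $M_X\cup M_Y$ has homology in dimensions $d-1$ and $d$, and the natural maps
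\[H\to H_d(N,M_X)\to H_d(N,M_X\cup M_Y)\]
are isomorphisms. Through the first of them, \eqref{split} defines projections $\pi_{X,Q}\colon H\to H$ with $\sum_Q\pi_{X,Q}=\mathrm{id}$. On $H_d(N,M_X\cup M_Y)$, the projection $\pi_{X,Q}$ is induced by the chain map which keeps $\sigma$ if $G_\sigma\subset Q$ and sends it to zero otherwise. The same description applies to $\pi_{Y,R}$ for a component $R$ of $G-Y$. It follows that $\pi_{X,Q}$ and $\pi_{Y,R}$ commute, and that their product is zero when $Q\cap R=\emptyset$.

Now expand the identity $\mathrm{id}=\prod_X\sum_Q\pi_{X,Q}$. Since $H\neq0$, some term $\prod_X\pi_{X,\beta(X)}$ is non-zero, and then the components $\beta(X)$ pairwise intersect. If $X\subset Y$, then $\beta(Y)$ is a connected subgraph of $G-X$ which meets $\beta(X)$, so it is contained in $\beta(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
A graph $G$ is \term{$(g,p,w,a)$-almost embeddable} if there is a set $A$ of at most $a$ vertices such that $G-A=\Gamma_0\cup\Gamma_1\cup\dots\cup\Gamma_q$, where $q\leq p$ and the following hold.
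\begin{itemize}
\item The graph $\Gamma_0$ is embedded in a closed connected surface $\Sigma$ of Euler genus at most $g$, and there are pairwise disjoint closed disks $\Delta_1,\dots,\Delta_q\subset\Sigma$ which meet $\Gamma_0$ only in vertices on their boundaries.
\item The graphs $\Gamma_1,\dots,\Gamma_q$, called \term{vortices}, are pairwise disjoint. The common vertices of $\Gamma_0$ and $\Gamma_i$ are the vertices $x_1,\dots,x_n$ of $\Gamma_0$ on $\partial\Delta_i$, listed in cyclic order, and $\Gamma_i$ has a path decomposition $B(x_1),\dots,B(x_n)$ with $x_j\in B(x_j)$ and $|B(x_j)|\leq w+1$.
\end{itemize}

\begin{thm}[Robertson--Seymour \cite{RS}; Gorsky--Seweryn--Wiederrecht \cite{GSW}]\label{structure}
For $t\geq5$, every $K_t$ minor-free graph is a subgraph of a graph built by clique-sums and disjoint unions from $(g,p,w,a)$-almost embeddable graphs, where $g,p=O(t^2)$ and $w,a=O(t^{2300})$.
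\end{thm}

The key step is the following bound, which we prove in Section \ref{sec:vortex}.

\begin{thm}\label{almost}
If $G$ is $(g,p,w,a)$-almost embeddable, then
\[\gamma(G)\leq a+2(2g+2p+1)(5g+w+7).\]
\end{thm}

For the parameters in Theorem \ref{structure} the right hand side is $O(t^{2302})$. By Theorem \ref{HKL} the bound survives clique-sums and passing to subgraphs, and it also survives disjoint unions. Hence $\gamma(G)=O(t^{2302})$ for every $K_t$ minor-free graph $G$, which is Theorem \ref{main}. \qed

\section{Connected covers on surfaces}\label{sec:surf}

In this section we prove Theorem \ref{surfaces}. Starting from the planar case, we first derive a bound which is linear in the genus. We then find $O(g)$ sets of bounded cost which control the genus of every convex set, and play these sets off against Lemma \ref{descent}.

\subsection{Planar graphs}\label{sec:planar}
In this subsection covers are not assumed to contain all their convex sets. The enlargement used in the next proof is a variant of the face filling of \cite[Section 3.2]{HKL}. The difference is that the homology decides which component is left unfilled.

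\begin{lem}\label{cocon}
Suppose a connected graph $G$ has a connected cover whose nerve has homology in dimension $d\geq0$. Then it has such a cover in which $G-G_\sigma$ is non-empty and connected for every non-empty simplex $\sigma$ of the nerve.
\end{lem}

\begin{proof}
Among the covers with $\tH_d(N)\neq0$, with non-empty members, and with a fixed index set, choose one which maximizes $\sum_i|G_i|$. Let $\sigma\in N$ be non-empty and put $C=G_\sigma$. The complex $N_C$ is a cone, so $H_d(N,N_C)\neq0$. By \eqref{split} there is a component $Q$ of $G-C$ with $H_d(C^Q_*)\neq0$, where $C_*^Q$ is spanned by all $\tau$ with $\emptyset\neq G_\tau\subset Q$. We show that $Q$ is the only component of $G-C$.

Suppose first that $\sigma=\{x\}$, and replace $G_x$ by $V\setminus Q$. To see that the new family is a connected cover, consider $\tau\subset I\setminus\{x\}$. If $G_\tau$ misses $C$, then $G_\tau\setminus Q$ is empty or equal to $G_\tau$. Otherwise, a shortest path in $G_\tau$ from a vertex of $G_\tau\setminus Q$ to the connected set $G_\tau\cap C$ avoids $Q$, so $G_\tau\setminus Q$ is connected. The chain complex of the new nerve relative to the star of $x$ is $C^Q_*$, so the new nerve has homology in dimension $d$. By maximality, $G_x=V\setminus Q$.

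For general $\sigma$, the set $V\setminus C$ is the union of the sets $V\setminus G_x$ with $x\in\sigma$, which we now know to be connected. If $G-C$ had a component other than $Q$, it would contain one of these sets, giving $C\cup Q\subset G_x$. Then $N_{C\cup Q}$ and $N_C$ are both cones with apex $x$, so $C_*^Q=C_*(N_{C\cup Q},N_C)$ is acyclic. This is a contradiction.
\end{proof}

\begin{cor}\label{planar}
Over any field, a planar graph $G$ satisfies $\gamma(G)\leq2$.
\end{cor}

\begin{proof}
We may assume that $G$ is the graph of a triangulation $T$ of $\mathbb S^2$. Take a cover as in Lemma \ref{cocon} and a non-empty simplex $\sigma$ of its nerve. The induced subcomplex $T[G_\sigma]$ is connected, and its complement in $\mathbb S^2$ deformation retracts to the non-empty connected complex $T[V\setminus G_\sigma]$. By Alexander duality, $T[G_\sigma]=\bigcap_{i\in\sigma}T[G_i]$ is acyclic. By the homological nerve theorem (see \cite{Mes}) the nerve has the homology of the subcomplex $\bigcup_iT[G_i]$ of $T$, and so $d\leq2$.
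\end{proof}

\subsection{Cutting the surface}
We recall some standard facts (see \cite{MT} for background). If $\Sigma$ has Euler genus $g$, then $H_1(\Sigma;\ZZ)$ has dimension $g$ and its intersection form is non-degenerate. Let $F$ be a connected graph embedded in $\Sigma$, and let $W_F$ be the image of $H_1(F;\ZZ)$ in $H_1(\Sigma;\ZZ)$. Capping the boundary circles of a regular neighborhood of $F$ gives a closed surface whose Euler genus is the rank of the intersection form on $W_F$. So $\eg(F)$ is at most this rank, and in particular $\eg(F)\leq\dim W_F$. Disjoint graphs give orthogonal subspaces, so $\sum_i\eg(F_i)\leq g$ for pairwise disjoint connected graphs $F_i$ in $\Sigma$.

We return to the setting of Section \ref{sec:convex}, and write $\eg(E)$ for $\eg(G[E])$.

\begin{lem}\label{cut}
Let $g=\eg(G)$. Then the following hold.
\begin{enumerate}
\item $\rho(V)\leq5g+4$.
\item There are $m\leq2g$ sets $X_1,\dots,X_m\subset V$, each of cost at most $20$, such that every non-empty convex set $F$ meets at least $\eg(F)$ of them.
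\end{enumerate}
\end{lem}

\begin{proof}
By Corollary \ref{planar} every planar convex set $E$ has $\rho(E)\leq4$, so we may assume $g\geq1$. Let $Z_1,\dots,Z_\nu$ be a maximal collection of pairwise disjoint, inclusion-minimal non-planar convex sets, and let $Z$ be their union. Then $1\leq\nu\leq g$, and every convex set disjoint from $Z$ is planar. Lemma \ref{avoid}, applied to $Z_i$ and one of its vertices, gives $\rho(Z_i)\leq5$. Applying it to $V$ and $Z$ gives $\rho(V)\leq5\nu+4$, which proves (1).

For (2), embed $G$ in a surface $\Sigma$ of Euler genus $g$. Chains in $\Sigma$ have coefficients in $\ZZ$. Note that $W_G=H_1(\Sigma)$, because $\dim W_G\geq\eg(G)$. Let $O$ consist of one vertex from each $Z_i$. For every vertex $v$, follow the path to $Z$ given by Lemma \ref{paths} with $s=4$, and continue to $O$ inside the set $Z_i$ which is reached. This gives a path $P_v$ from $v$ to $O$ whose vertex set has cost at most $10$. For every edge $e=uv$, the chain $\zeta_e=P_u+e+P_v$ is a cycle relative to $O$, and the vertex set $X_e$ of $P_u\cup P_v$ has cost at most $20$. (These chains play the role of the fundamental cycles in the usual construction of homology generators from a spanning tree \cite{Epp}.)

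Let $U\subset H_1(\Sigma,O)$ be the span of the classes $[\zeta_e]$, choose a basis $[\zeta_{e_1}],\dots,[\zeta_{e_m}]$ of $U$, and put $X_j=X_{e_j}$. We have $m\leq\dim H_1(\Sigma,O)=g+\nu-1\leq2g$. Any cycle $\sum e$ of $G$ is equal to $\sum\zeta_e$, so $U$ contains the subspace $H_1(\Sigma)$ of $H_1(\Sigma,O)$.

Suppose $F$ meets exactly $b$ of the sets $X_j$. The classes $[\zeta_{e_j}]$ with $X_j\cap F=\emptyset$ span a subspace of codimension $b$ in $U$, and its intersection $U'$ with $H_1(\Sigma)$ has codimension at most $b$ in $H_1(\Sigma)$. A relative cycle whose class lies in $H_1(\Sigma)$ has zero boundary, since $O$ is a finite set. Therefore every class in $U'$ is represented by a cycle disjoint from $G[F]$. It follows that $W_F$ is orthogonal to $U'$, and $\eg(F)\leq\dim W_F\leq b$.
\end{proof}

\subsection{Proof of Theorem \ref{surfaces}}
We use the fractional Helly theorem for Leray complexes in the following weak form. It is usually stated over $\mathbb Q$, but a complex which is $D$-Leray over some field is also $D$-Leray over $\mathbb Q$.

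\begin{thm}[Kalai; see {\cite[Theorem 12]{AKMM}}]\label{frac}
If a $D$-Leray complex on $n\geq D+1$ vertices has at least $x\binom{n}{D+1}$ simplices of dimension $D$, then it has a simplex with at least $\lfloor xn/(D+1)\rfloor$ vertices.
\end{thm}

Both parts of Theorem \ref{surfaces} are special cases of one statement.

\begin{thm}\label{general}
For every $\alpha\in(0,1]$ there is a constant $C$ with the following property. If $\lambda\geq1$ and every subgraph $G'$ of $G$ satisfies $h(G')\leq\lambda(\eg(G')+1)^\alpha$, then
\[\gamma(G)+2\leq C\lambda(\eg(G)+1)^\alpha.\]
\end{thm}

Indeed, Heawood's bound states that a graph of Euler genus $g$ has Hadwiger number at most $(7+\sqrt{1+24g})/2\leq5\sqrt{g+1}$. So part (1) follows with $\alpha=1/2$ and $\lambda=5$, and part (2) follows with $\lambda=h(G)$.

\begin{proof}[Proof of Theorem \ref{general}]
Define $0<\eta<\theta$ and $\delta$ by
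\[(2\eta)^\alpha=1/40,\qquad(2\theta)^\alpha=1/2,\qquad\delta=\theta/40.\]
Fix an integer $\ell$ with $e^{-\ell}<\delta$, and choose $C\geq5/\eta$ so large that $1-\ell/C\geq(1-\eta)^\alpha$.

Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected. Put $g=\eg(G)$ and $r=C\lambda(g+1)^\alpha$, and take a connected cover with $\rho(V)>r$. Lemma \ref{cut} gives $5(g+1)>r\geq5/\eta$, and so $\eta(g+1)>1$. For a non-empty convex set $E$ let $\omega(E)=(\eg(E)+1)/(g+1)$. We have $\omega(V)=1$, and the minimality of $G$ gives
\begin{equation}\label{ind}
\rho(E)\leq\omega(E)^\alpha\, r\qquad\text{whenever }E\neq V.
\end{equation}
Call a convex set $A$ \emph{high} if $\rho(A)\geq(1-\eta)^\alpha r$.

\medskip

\noindent{\bf Step 1:} \emph{The intersection of any $20$ high sets has Euler genus at least $\theta g$.}
If $A$ is high, then $\omega(A)\geq1-\eta$ by \eqref{ind}. A non-empty convex set $E$ disjoint from $A$ therefore satisfies
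\[\eg(E)+1\leq g-\eg(A)+1\leq\eta(g+1)+1\leq2\eta(g+1),\]
and \eqref{ind} gives $\rho(E)\leq r/40$. By Lemma \ref{avoid} we conclude that
\[\rho(F\cap A)\geq\rho(F)-r/40\qquad\text{for every convex set }F.\]
Starting from $V$ and applying this 20 times, we see that the intersection $F$ of 20 high sets, not necessarily distinct, has $\rho(F)\geq r/2$. So $F$ is non-empty and $\omega(F)\geq2\theta$. Hence $\eg(F)\geq2\theta(g+1)-1\geq\theta g$.

\medskip

\noindent{\bf Step 2:} \emph{There is a probability measure $\mu$ on $V$ with $\mu(A)\geq\delta$ for every high set $A$.}
Here we follow Alon and Kleitman \cite{AK} in combining a fractional Helly theorem with duality. Let $A_1,\dots,A_n$ be a list of $n\geq20$ high sets, with repetitions allowed, and let $X_1,\dots,X_m$ be the sets from Lemma \ref{cut}. By Step 1 the intersection of any 20 entries of the list meets at least $\theta g\geq\theta m/2$ of the sets $X_j$. So some $X_j$ meets at least $\frac\theta2\binom n{20}$ of these intersections.

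Choose $M$ with $N_{X_j}\subset M\subset N$ and $\rho(M)\leq20$. Pull $M$ back to $\{1,\dots,n\}$ along the list, and add any missing singletons. The resulting complex is 19-Leray, it has at least $\frac\theta2\binom n{20}$ simplices of dimension 19, and each of its simplices indexes an intersecting family. By Theorem \ref{frac} some vertex of $G$ lies in at least $\lfloor\delta n\rfloor$ entries of the list.

Letting $n$ tend to infinity, we find that for every probability distribution on the high sets some vertex is covered with probability at least $\delta$. The minimax theorem now provides $\mu$.

\medskip

\noindent{\bf Step 3:} \emph{The contradiction.}
Let $h=h(G)$. By hypothesis $h\leq r/C$, and so $r-\ell h\geq(1-\eta)^\alpha r\geq2$. We may therefore apply Lemma \ref{descent} $\ell h$ times, starting from $V$. This produces a convex set $A$ with
\[\rho(A)\geq r-\ell h\quad\text{and}\quad\mu(A)\leq(1-1/h)^{\ell h}\leq e^{-\ell}<\delta.\]
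The set $A$ is high, which contradicts Step 2.
\end{proof}

\section{Connected covers in graphs with vortices}\label{sec:vortex}

Here we prove Theorem \ref{almost}. The plan is to join every vertex of the surface to a vortex by a path of small cost. Each edge then determines a curve which splits the surface into two sides, and the haven of Lemma \ref{haven} chooses one of them. A parity count shows that these choices cannot be consistent. This is a homological counterpart of the tripod arguments based on Sperner's lemma in \cite{DJMMUW,PS}, with the paths of Lemma \ref{paths} in place of shortest paths.

\subsection{Triangulating the surface}
Put
\[k=(2g+2p+1)(5g+w+7).\]
By Lemma \ref{avoid}, applied in each component of $G$ to the vertices of $A$ in that component, it suffices to prove $\gamma(G-A)\leq2k$. So we assume $A=\emptyset$. We discard empty vortices, and by Lemma \ref{cut} we may assume that at least one vortex remains.

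Remove the interiors of the disks $\Delta_i$ from $\Sigma$, and choose a simplicial triangulation $T$ of the resulting surface whose 1-skeleton contains a subdivision of $\Gamma_0$. To each new vertex $x$ of the boundary $\partial T$ assign the bag $B(x)=B(x')\cup\{x\}$, where $x'$ is the last old vertex preceding $x$ on its boundary cycle. The union of the 1-skeleton of $T$ and the complete graphs on the bags is a connected graph which has $G$ as a minor. We may thus assume that $G$ is this graph. If $Z$ denotes the union of the bags, we have the following.
\begin{enumerate}
\item\label{bag1} Each vertex $x$ of $\partial T$ has a bag $B(x)\ni x$ with at most $w+2$ vertices, and the vertices of $T$ which lie in $Z$ are those of $\partial T$.
\item\label{bag2} For each $y\in Z$, the vertices $x$ with $y\in B(x)$ are consecutive on one cycle of $\partial T$.
\item\label{bag3} Each edge of $G$ is an edge of $T$ or has both ends in one bag.
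\end{enumerate}

Suppose for a contradiction that $\gamma(G)>2k$. Fix a connected cover with $\rho(V)\geq2k+2$, and let $\beta$ be given by Lemma \ref{haven}.

\subsection{Paths to the vortices}
A convex set $E$ disjoint from $Z$ induces a graph of Euler genus at most $g$, so $\rho(E)\leq5g+4$ by Lemma \ref{cut}. For each vertex $v$ of $T$, Lemma \ref{paths} gives a path $P_v$ from $v$ to $Z$ of cost at most $5g+5$. Only its last vertex $v^*$ lies in $Z$. Hence $P_v$ is a path in $T$ which meets $\partial T$ only in $v^*$, and it is trivial when $v\in\partial T$. Put
\[X_v=V(P_v)\cup B(v^*),\qquad\text{so that}\qquad\cost(X_v)\leq5g+w+7.\]

From now on we work with chains of the pair $(T,\partial T)$ with coefficients in $\ZZ$. (This is unrelated to the field used for the nerve.) The space $H_1(T,\partial T)$ has dimension at most $g+p-1$, and the only non-zero relative 2-cycle is the sum $[T]$ of all triangles.

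For an edge $e=uv$ of $T$ consider the relative cycle $\zeta_e=P_u+e+P_v$. Choose edges $e_1,\dots,e_m$, where $m\leq g+p-1$, such that the classes $[\zeta_{e_j}]$ form a basis for the span of all the classes $[\zeta_e]$. For each edge $e$ there are unique coefficients $\lambda_j(e)\in\ZZ$ such that
\[\hat\zeta_e=\zeta_e+\textstyle{\sum_j}\lambda_j(e)\,\zeta_{e_j}\]
is a relative boundary. If $e$ lies in $\partial T$, then $\zeta_e=0$ and so $\hat\zeta_e=0$. If $f$ is a triangle, then $\sum_{e\subset f}\zeta_e=\partial f$. This implies $\sum_{e\subset f}\lambda_j(e)=0$ for every $j$, and therefore
\begin{equation}\label{triangle}
\textstyle{\sum_{e\subset f}}\,\hat\zeta_e=\partial f.
\end{equation}

For an edge or triangle $\tau$ of $T$, let $R_\tau$ consist of the vertices of $\tau$ and the ends of $e_1,\dots,e_m$, and let $Y_\tau=\bigcup_{v\in R_\tau}X_v$. Since $|R_\tau|\leq2m+3\leq2g+2p+1$, we have $\cost(Y_\tau)\leq k$. Thus $\beta(Y_\tau)$ is defined.

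\subsection{The two sides of a curve}
We regard a 2-chain as a function from the triangles of $T$ to $\ZZ$. In order to evaluate it at vertices of $G$, we fix a triangle $t(y)$ for each $y\in V$. If $y$ is a vertex of $T$, let $t(y)$ be a triangle containing $y$. Otherwise let $t(y)$ be a triangle containing some vertex $x$ with $y\in B(x)$.

\begin{lem}\label{sides}
Let $e$ be an edge of $T$ and let $S$ be a 2-chain with $\partial S=\hat\zeta_e$. Then the function $y\mapsto S(t(y))$ is constant on each component of $G-Y_e$.
\end{lem}

\begin{proof}
Call a vertex of $T$ \emph{free} if it lies on no path $P_v$ with $v\in R_e$. A free vertex $x$ is incident with no edge of $\hat\zeta_e$. Consecutive triangles around $x$ share an edge which contains $x$ and is not in $\partial T$, so $S$ takes the same value on all triangles containing $x$. Denote this value by $S(x)$. Free vertices which are adjacent in $T$ lie in a common triangle, so they have the same value.

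Let $y\in V\setminus Y_e$. If $y$ is a vertex of $T$, then it is free and $S(t(y))=S(y)$. If $y\in B(x)$, then $x$ is free, for otherwise $x=v^*$ for some $v\in R_e$ and $B(x)\subset Y_e$. By \eqref{bag2}, all vertices $x$ with $y\in B(x)$ have the same value. One of them is a vertex of $t(y)$, so this value is $S(t(y))$. It now follows from \eqref{bag3} that $S(t(y))=S(t(y'))$ for every edge $yy'$ of $G-Y_e$.
\end{proof}

\subsection{Proof of Theorem \ref{almost}}
For each edge $e$ of $T$ there are exactly two 2-chains with boundary $\hat\zeta_e$, and they differ by $[T]$. By Lemma \ref{sides}, exactly one of them vanishes at $t(y)$ for every $y\in\beta(Y_e)$. Call it $S_e$. If $e$ lies in $\partial T$, then $S_e=0$. We claim that every triangle $f$ satisfies
\begin{equation}\label{sum}
\textstyle{\sum_{e\subset f}}\,S_e=f.
\end{equation}

By \eqref{triangle}, the chain $f+\sum_{e\subset f}S_e$ is a relative cycle, so it equals $0$ or $[T]$. It is therefore enough to find one triangle on which it vanishes. Take $y\in\beta(Y_f)$. For each edge $e$ of $f$ we have $Y_e\subset Y_f$, so $y\in\beta(Y_e)$ and $S_e(t(y))=0$. Furthermore, $t(y)$ has a vertex $x$ with $y=x$ or $y\in B(x)$, and in both cases $y\in X_x$. Since $y\notin Y_f$, the vertex $x$ does not belong to $f$, and so $t(y)\neq f$. Hence the chain vanishes on $t(y)$, which proves \eqref{sum}.

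Finally, add up \eqref{sum} over all triangles. Each edge outside $\partial T$ appears twice, and we obtain
\[[T]=\textstyle{\sum_{e\subset\partial T}}\,S_e=0.\]
This contradiction completes the proof of Theorem \ref{almost}, and with it the proof of Theorem \ref{main}. \qed

\section{Concluding remarks}\label{final}

\subsection{Monomial ideals}
Let $\mathfrak a$ be a proper ideal in a polynomial ring $R$ over a field, generated by squarefree monomials $m_v$ indexed by the vertices of a graph $G$. Suppose that the syzygies of these generators are generated by the two-term relations between $m_u$ and $m_v$, where $uv$ is an edge of $G$. Looking at one multidegree at a time, we see that the sets $G_i=\{v : x_i\nmid m_v\}$ form a connected cover. Its nerve $N$ is the Alexander dual of the Stanley--Reisner complex of $\mathfrak a$, so $R/\mathfrak a$ has projective dimension $\rho(N)$ by the formulas of Hochster and Terai (see \cite[Section 1]{KM}). This projective dimension is therefore bounded by a polynomial in $h(G)$, and by $O(\sqrt{\eg(G)+1})$, whatever the numbers of variables and generators.

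\subsection{Towards a linear bound}
A natural next step towards Conjecture \ref{conj} would be to prove that $\gamma(G)=O(h(G))$. Besides Theorem \ref{surfaces}, there is some evidence for this from graphs with few vertices. Let $G$ be a connected graph with $n$ vertices and Hadwiger number $h$. Apply Lemma \ref{descent} with the counting measure until the convex set $E$ has at most $h$ vertices or $\rho(E)=1$, and then use $\rho(E)\leq|E|$. This gives
\[\gamma(G)+2\leq h+\lceil h\ln(n/h)\rceil.\]
The main loss in Theorem \ref{main} comes from estimating the cost of a bag of a vortex by its cardinality. We do not know whether every non-empty set $X$ of vertices has cost $h(G)\cdot(\log 2|X|)^{O(1)}$.

\end{document}
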